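# Long gaps between the values of cubic polynomials and quartic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghidelli proved that the values up to $N$ of a positive diagonal ternary cubic form have gaps of length $\gg_F\sqrt{\log N}/(\log\log N)^2$, and gave a weaker bound for most diagonal quaternary quartic forms. We prove the cubic bound for every positive nonsingular ternary cubic form, with the absolute constant $2$. We also obtain unbounded gaps for every positive ternary cubic form, and for every ternary cubic polynomial with positive nonsingular leading form. This includes sums of three tetrahedral numbers. In degree four we treat a large family of non-diagonal forms, and obtain the constant $117/20$ for sums of four fourth powers. Finally, we show that this last constant, and both orders of magnitude, are the limit of what averaging over a residue class can give.

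## 1. Introduction

Let $F\in\mathbb Z[x_1,\dots,x_s]$ have degree $s$. Call $F$ *positive* if its leading form is positive on $\mathbb R_{\ge0}^s\setminus\{0\}$. The *values* of $F$ are the integers $F(x)$ with $x\in\mathbb Z_{\ge0}^s$. Let $G_F(N)$ be the largest number of consecutive integers in $[1,N]$ none of which is a value. We write $\log_j$ for the $j$-fold iterated logarithm.

There are $\asymp N$ vectors with $F(x)\le N$, so counting does not show that $G_F$ is unbounded. Indeed it can be bounded: the integer-valued polynomial $\binom{x+y+z+2}{3}+\binom{x+y+1}{2}+x$ takes every nonnegative integer value.

### Previous results

For sums of two squares, Richards [Ri] proved $G_F(N)\gg\log N$; for work on the constant see [DE]. For $s\ge3$ the best results I know are those of Ghidelli [Gh]. They concern diagonal forms $F=\sum a_ix_i^s$ with $a_i>0$:

$$G_F(N)\gg_F\frac{\sqrt{\log N}}{(\log_2N)^2}\quad(s=3),\qquad G_F(N)\gg_F\frac{\log_3N}{\log_4N}\quad(s=4).$$

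The second bound excludes the *exceptional* forms, which up to a permutation are $a(c_1x_1)^4+b(c_2x_2)^4+4a(c_3x_3)^4+4b(c_4x_4)^4$. The implied constants are unspecified.

### New results

Let $\theta_F(Q)$ be the proportion of residue classes modulo $Q$ represented by $F$, and put $\theta_F=\inf_Q\theta_F(Q)\le1$. For nonsingular forms with $s\in\{3,4\}$ we have $\theta_F>0$ (Lemma 2).

**Theorem 1.** *For every positive nonsingular ternary cubic form $F$,*
$$G_F(N)\ge\Big(\frac2{\theta_F}-o(1)\Big)\frac{\sqrt{\log N}}{(\log_2N)^2}.$$

The constant is always at least $2$. For sums of three cubes it is at least $18/7$, since $\theta_F(9)=7/9$.

**Theorem 2.** *Let $F$ be a positive cubic polynomial in three variables. Suppose that $F$ is homogeneous, or that its leading form is nonsingular. Then*
$$G_F(N)\gg_F(\log_2N)^{1/7}.$$
*If the leading form is $a(x_1^3+x_2^3+x_3^3)$, the exponent $1/7$ can be replaced by $3/5$.*

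Taking $F=\sum x_i(x_i+1)(x_i+2)$ and dividing by $6$ gives gaps of length $\gg(\log_2N)^{3/5}$ between sums of three tetrahedral numbers. The example above shows that some hypothesis on $F$ is necessary.

For a nonsingular form $F$, let $n_p$ be its number of zeros in $\mathbb P^{s-1}(\mathbb F_p)$, and put
$$d_p=\frac{|\mathbb P^{s-2}(\mathbb F_p)|-n_p}{p^{s-2}},\qquad d_p^+=\max(d_p,0).$$
For $s=4$, let $\mu_F$ and $\bar\mu_F$ be the lower and upper limits of $(\log_2T)^{-1}\sum_{p\le T}d_p^+$ as $T\to\infty$. Both are finite.

**Theorem 3.** *For every positive nonsingular quaternary quartic form $F$,*
$$G_F(N)\ge\Big(\frac{\mu_F}{\theta_F}-o(1)\Big)\frac{\log_3N}{\log_4N}.$$
*Moreover:*

(a) *$\mu_F>0$ for every non-exceptional diagonal form.*

(b) *For $x_1^4+x_2^4+x_3^4+x_4^4$ we have $\mu_F=\bar\mu_F=5/4$ and $\theta_F=25/117$, so the constant is $117/20$.*

(c) *Let $H$ be any positive nonsingular ternary quartic form. For all positive integers $a$ outside at most seven classes of $\mathbb Q^\times/\mathbb Q^{\times2}$, the form $F=ax_1^4+H(x_2,x_3,x_4)$ has $\mu_F\ge1/28$.*

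Theorems 1 and 3 contain Ghidelli's two bounds. For diagonal forms the gain is in the constant, not in the order of magnitude. The last theorem explains why. Put
$$\delta(n,q)=\delta_F(n,q)=q^{1-s}\,\#\{x\bmod q: F(x)\equiv n \pmod q\}.$$
This is multiplicative in $q$, and is proportional to the mean number of representations of an integer congruent to $n$ modulo $q$. Both Ghidelli's proof and ours find $m$ and $q$ for which $\sum_{k\le K}\delta(m+k,q)$ is small.

**Theorem 4.** *Fix $A>0$ and a nonsingular form $F$ with $s\in\{3,4\}$. If $q\le X$ and $\sum_{k=1}^K\delta(m+k,q)\le A$ for some $m$, then as $X\to\infty$,*
$$K\le\Big(\frac{2\sqrt2}{\theta_F}+o(1)\Big)\frac{\sqrt{\log X}}{(\log_2X)^2}\quad(s=3),\qquad K\le\Big(\frac{\bar\mu_F}{\theta_F}+o(1)\Big)\frac{\log_3X}{\log_4X}\quad(s=4).$$
*If $s=4$ and $\sum_pd_p^+<\infty$, then $K$ is bounded.*

For this method, therefore, the constant $117/20$ is optimal among all moduli $q\le N$. The constant in Theorem 1 is optimal for $q\le N^{1/2}$. It cannot be reached with the moduli $q\le N^{1/3}$ used in [Gh], and it is within a factor $\sqrt2$ of the limit for $q\le N$. The exceptional quartic forms have $d_p\le0$ for large $p$ [Gh, §6.1]. For these, and for diagonal forms with $s\ge5$, I do not prove that the gaps are unbounded.

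### Methods and quoted results

The framework of assigning primes to positions and then double counting is Ghidelli's. We add a preliminary sieve by small primes, in the spirit of [DE], an optimal choice of primes, and level of distribution $1/2$ for cubic forms. The last uses Hooley's method of moments [Ho].

Ghidelli also observed [Gh, §8.4] that consecutive cubic non-residues give gaps between sums of three cubes. The same bias is used for cube-full numbers in [BdR]. Theorem 2 starts from this observation. Its new ingredient is Lemma 7: on a long run of consecutive residues, a cubic polynomial has exactly the point count of any chosen nonzero fibre of its leading form.

Implied constants may depend on $F$ and on parameters declared fixed. We use the following standard facts, and state two more where they are needed.

* **Weil and Deligne** [De]. A smooth projective geometrically connected curve of genus $g$ over $\mathbb F_q$ has $q+1$ points up to an error of at most $2g\sqrt q$. A smooth projective hypersurface of fixed degree and dimension $r$ over $\mathbb F_p$ has $|\mathbb P^r(\mathbb F_p)|+O(p^{r/2})$ points.
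* **Sato–Tate** ([BGHT]; Hecke and Deuring in the CM case, see [Se]). For an elliptic curve over $\mathbb Q$, the numbers $a_p/\sqrt p$ are equidistributed for a measure $\nu$ on $[-2,2]$. Without CM, $\nu=\frac1{2\pi}\sqrt{4-u^2}\,du$. With CM, $\nu$ is $\frac{du}{2\pi\sqrt{4-u^2}}$ plus a mass $\frac12$ at $0$. In both cases $\int_{u>0}u^2\,d\nu=\frac12$.
* **Weil's trace formula** [Ma, §27]. For a del Pezzo surface $Y$, let $V(Y)$ be the orthogonal complement of the canonical class in $\operatorname{Pic}(\overline Y)\otimes\mathbb C$. Over $\mathbb F_p$,
$$|Y(\mathbb F_p)|=p^2+p+1+p\operatorname{tr}(\mathrm{Frob}\mid V(Y)).\tag{1}$$
Over $\mathbb Q$, the space $V(Y)$ is an Artin representation with integer-valued character, compatible with reduction at large primes.
* **Chebotarev** [Se]. If $\phi$ is a class function with mean $\gamma$ on a finite Galois group over $\mathbb Q$, then $\sum_{p\le T}\phi(\mathrm{Frob}_p)/p=\gamma\log_2T+O(1)$.

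## 2. Local densities

In this section $F$ is a nonsingular form and $s\in\{3,4\}$. By Deligne's bound, $d_p\ll p^{1-s/2}$. Fix a sufficiently large $p_0=p_0(F)$ and call the primes $p>p_0$ *good*. In particular, for good $p$ the form $F$ is nonsingular modulo $p$ and $|d_p|\le1/2$.

**Lemma 1.** *For good $p$, all $n\in\mathbb Z$ and all $j\ge1$,*
$$\log\delta(n,p)=-d_p1_{p\mid n}+O(p^{(1-s)/2}),\qquad \log\delta(n,p^j)\ge-d_p1_{p\mid n}-O(p^{(1-s)/2}).$$

*Proof.* We have
$$\delta(0,p)=p^{1-s}\big(1+(p-1)n_p\big)=1-d_p(1-1/p).\tag{2}$$
If $p\nmid n$, the projective hypersurface $F(x)=nw^s$ and its section $w=0$ are smooth. Subtracting their point counts gives $\delta(n,p)=1+O(p^{(1-s)/2})$. The first estimate follows on taking logarithms.

Every nonzero solution modulo $p$ is nonsingular. Hensel's lemma therefore gives $\delta(n,p^j)\ge\delta(n,p)-p^{1-s}$, and the second estimate follows. ∎

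**Lemma 2.** *Let $\theta_p$ be the Haar measure of $F(\mathbb Z_p^s)$. Then $\theta_F=\prod_{p\le p_0}\theta_p>0$. For every $\varepsilon>0$ there are $c>0$ and a periodic set $\mathcal R\subset\mathbb Z$ of density at least $(1-\varepsilon)\theta_F$ such that $\delta(n,p^j)\ge c$ for all $n\in\mathcal R$, $p\le p_0$ and $j\ge0$.*

*Proof.* The function $\theta_F(Q)$ is multiplicative, and $\theta_F(p^j)$ decreases to $\theta_p$ by compactness. For good $p$, Lemma 1 gives $\theta_F(p^j)=1$. This proves the product formula.

Let $R_{p,e}$ be the set of $n\in F(\mathbb Z_p^s)$ with $v_p(sn)\le e$. If $n=F(x)\in R_{p,e}$, Euler's identity $sF=\sum x_i\partial_iF$ gives $v_p(\partial_iF(x))\le e$ for some $i$. Change $n$ and the other $s-1$ coordinates by arbitrary multiples of $p^{2e+1}$. By Hensel's lemma the equation can still be solved for $x_i$.

Hence $R_{p,e}$ is a union of classes modulo $p^{2e+1}$, and on it $\delta(n,p^j)\ge p^{-(2e+1)(s-1)}$ for all $j$. As $e\to\infty$, these sets increase to the nonempty set $F(\mathbb Z_p^s)\setminus\{0\}$. So $\theta_p>0$. For $\mathcal R$ take the integers lying in $R_{p,e}$ for all $p\le p_0$, with $e$ large. ∎

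The length of our gaps is governed by
$$\Sigma(X)=\max_{q\le X}\ \sum_{p\mid q,\ p\text{ good}}d_p^+.$$

**Lemma 3.** *If $s=3$, then $\Sigma(X)\sim\sqrt{2\log X}/\log_2X$. If $s=4$, then $\Sigma(X)=\sum_{p\le\log X}d_p^++O(1)$.*

*Proof.* Let $s=3$. The curve $F=0$ has as many points over $\mathbb F_p$ as its Jacobian. Thus $d_p=u_p/\sqrt p$, where the numbers $u_p=a_p/\sqrt p$ are equidistributed for $\nu$. Put
$$\mathcal P(T)=\{p\text{ good}:d_p\ge T^{-1/2}\}=\{p\text{ good}:u_p>0,\ p\le Tu_p^2\}.$$
By the prime number theorem and Sato–Tate, the pairs $(p/T,u_p)$ with $p\le4T$, each given mass $(\log T)/T$, converge weakly to $dy\,d\nu(u)$ on $[0,4]\times[-2,2]$. Therefore
$$|\mathcal P(T)|\sim\frac{T}{2\log T},\qquad \sum_{p\in\mathcal P(T)}d_p\sim\frac{T}{\log T}\int_{u>0}\int_0^{u^2}\frac{u\,dy}{\sqrt{Ty}}\,d\nu(u)=\frac{\sqrt T}{\log T}.$$
The singularity at $y=0$ is harmless, since for fixed $\eta>0$ the primes $p\le\eta T$ contribute $O(\sqrt{\eta T}/\log T)$.

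Take $T=2\log X$. For fixed $\varepsilon>0$ and large $X$, the product of the primes in $\mathcal P((1-\varepsilon)T)$ is at most $X$. This gives the lower bound for $\Sigma(X)$. Conversely, any $q\le X$ has $\omega(q)\le(1+o(1))T/(2\log T)$ prime factors, so
$$\sum_{p\mid q,\ p\text{ good}}d_p^+\le\frac{\omega(q)}{\sqrt T}+\sum_{p\in\mathcal P(T)}\Big(d_p-\frac1{\sqrt T}\Big)\le(1+o(1))\frac{\sqrt T}{\log T}.$$

Let $s=4$, so that $d_p\ll1/p$. The prime factors $p>\log X$ of any $q\le X$ contribute $O(1)$. In the other direction, the product of the primes up to $\frac12\log X$ is at most $X$, and the primes between $\frac12\log X$ and $\log X$ contribute $O(1)$. ∎

Put $E(X)=\log_3X$ if $s=3$ and $E(X)=1$ if $s=4$. Splitting the primes at $\log X$ gives
$$\sum_{p\mid q}p^{(1-s)/2}\ll E(X)\qquad(q\le X).\tag{3}$$
By Lemma 3, $E(X)=o(\log\Sigma(X))$ whenever $\Sigma(X)\to\infty$.

## 3. From congruences to gaps

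Write $e(t)=e^{2\pi it}$. For a ternary cubic form $F$ put
$$S(h,n;q)=\sum_{x\bmod q,\ F(x)\equiv n}e(h\cdot x/q).$$
The next lemma is an instance of Hooley's method of moments. We include the argument.

**Lemma 4.** *If $F$ is nonsingular and $h\not\equiv0\pmod p$, then $S(h,n;p)\ll p$, uniformly in $h$ and $n$.*

*Proof.* We may assume that $p$ is large. If $p\mid n$, summing along lines through the origin gives $S=1+\sum_y(p1_{h\cdot y=0}-1)$, where $y$ runs over the projective zeros of $F$. This is $O(p)$, since a line meets the curve in at most three points.

Suppose $p\nmid n$. The smooth cubic surface $F(x)=nw^3$ contains $27$ lines. The axis of the pencil of planes $h\cdot x=tw$ is not one of them, because the curve $F=w=0$ contains no line. So each of the $27$ lines lies in at most one of these planes. A plane cubic that is not geometrically integral contains a line. Hence the number $N_r(t)$ of solutions of $F(x)=n$, $h\cdot x=t$ over $\mathbb F_{p^r}$ is $p^r+O(p^{r/2})$ for all but at most $27$ values of $t$. It is always $O(p^r)$.

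Put $S_r(\lambda)=\sum_tN_r(t)e(\operatorname{Tr}(\lambda t)/p)$. Parseval's identity gives
$$\sum_{\lambda\in\mathbb F_{p^r}^\times}|S_r(\lambda)|^2\le p^r\sum_t(N_r(t)-p^r)^2\ll p^{3r}.\tag{4}$$

By the theorems of Bombieri [Bo] and Deligne [De], we have $S_r(1)=\sum_jc_j\alpha_j^r$ for all $r\ge1$. Here the $c_j$ are nonzero integers with $\sum|c_j|\ll1$, and the $\alpha_j$ are distinct algebraic numbers. All conjugates of $\alpha_j$ have modulus $p^{w_j/2}$, for an integer $w_j$.

We may assume this sum is nonempty; let $w=\max w_j$. For $\lambda\in\mathbb F_p^\times$, the sequence $S_r(\lambda)$ is a Galois conjugate of the sequence $S_r(1)$. So the Cesàro mean over $r$ of $p^{-wr}|S_r(\lambda)|^2$ equals $\sum_{w_j=w}c_j^2\ge1$. If $w\ge3$, summing over $\lambda\in\mathbb F_p^\times$ and using (4) gives $p-1\ll1$. Thus $w\le2$ for large $p$, and $S_1(1)\ll p$. ∎

**Lemma 5.** *Let $F$ be a positive polynomial of degree $s$ in $s$ variables. Fix $Q\ge1$ and $0<\beta<1/s$; if $F$ is a nonsingular cubic form, any $0<\beta<1/2$ is allowed. There is $c>0$ such that the following holds for large $N$.*

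*Let $K\le\log N$, and let $\mathcal K$ be the set of $k\in[1,K]$ represented by $F$ modulo $Q$. Let $M\le N^\beta$ be squarefree and coprime to $Q$. If $\sum_{k\in\mathcal K}\delta(m+k,M)\le c$ for some $m$, then $G_F(N)\ge K$.*

*Proof.* Put $P=N^{1/s}$. By positivity, every $x\in\mathbb Z_{\ge0}^s$ with $F(x)\le N$ lies in a box $[0,CP]^s$. Let $R(n)$ count the integer points of this box with $F(x)\equiv n\pmod M$. We claim that, for some fixed $\eta>0$,
$$R(n)\ll\frac NM\big(\delta(n,M)+N^{-\eta}\big).\tag{5}$$
If $M\le P$ this is clear, because each class of vectors modulo $M$ meets the box in $O((P/M)^s)$ points.

For a nonsingular cubic form, fix a Schwartz function $W\ge0$ with $W\ge1$ on $[0,C]^3$ and $\widehat W$ compactly supported. Poisson summation gives
$$R(n)\le\sum_{F(x)\equiv n\ (M)}W(x/P)=\Big(\frac PM\Big)^3\sum_{h\in\mathbb Z^3}\widehat W(Ph/M)\,S(h,n;M).$$
The term $h=0$ equals $\widehat W(0)N\delta(n,M)/M$. Lemma 4, the bound $S(0,n;p)\ll p^2$ and the Chinese remainder theorem give
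$$S(h,n;M)\ll_\varepsilon M^{1+\varepsilon}\gcd(h_1,h_2,h_3,M).$$
Only $\|h\|_\infty\le H$ contribute, for some $H\ll M/P$, and
$$\sum_{0<\|h\|_\infty\le H}\gcd(h_1,h_2,h_3)\le\sum_{d\le H}d\,(3H/d)^3\ll H^3.$$
So the terms $h\ne0$ contribute $O(M^{1+\varepsilon})$. Since $\beta<1/2$, this proves (5).

There are at least $N/(3QM)$ integers $n\in[0,N/2]$ with $n\equiv0\pmod Q$ and $n\equiv m\pmod M$. Suppose that such an $n$ satisfies $n+k=F(x)$ with $1\le k\le K$ and $x\in\mathbb Z_{\ge0}^s$. Then $k\in\mathcal K$, the vector $x$ is counted by $R(m+k)$, and $(k,x)$ determines $n$. By (5), this happens for $O\big((c+N^{-\eta}\log N)N/M\big)$ integers $n$. For small $c$ and large $N$, some $n$ remains. ∎

## 4. The lower bounds and their limits

Let $F$ be a nonsingular form with $s\in\{3,4\}$. When $\Sigma(X)\to\infty$, put $L(X)=\Sigma(X)/\log\Sigma(X)$. Lemma 3 gives
$$L(X)\sim\frac{2\sqrt{2\log X}}{(\log_2X)^2}\quad(s=3),\qquad \mu_F-o(1)\le L(X)\frac{\log_4X}{\log_3X}\le\bar\mu_F+o(1)\quad(s=4).\tag{6}$$

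**Proof of Theorem 1 and of the inequality in Theorem 3.** If $s=4$ we may assume $\mu_F>0$, so $\Sigma(X)\to\infty$ in both cases. Fix $Q$, a small $\varepsilon>0$, and $\beta$ as in Lemma 5. Put
$$X=N^\beta,\qquad K=\lfloor(1-\varepsilon)L(X)/\theta_F(Q)\rfloor.$$
Then $K\le\log N$ for large $N$, and
$$\log K\sim\log\Sigma(X),\qquad|\mathcal K|\sim(1-\varepsilon)L(X).$$

Choose $q\le X$ attaining $\Sigma(X)$. Let $M$ be the product of the good primes $p\mid q$ with $p\nmid Q$ and $d_p>0$. Then $\sum_{p\mid M}d_p=\Sigma(X)-O(1)$.

Give each prime $p\mid M$ the weight $d_p$. Distribute these primes among sets $\mathcal P_k$, $k\in\mathcal K$, always adding the next prime to a lightest set. The final weights differ by at most $1$. Hence for every $k\in\mathcal K$,
$$\sum_{p\in\mathcal P_k}d_p\ge\frac{\Sigma(X)-O(1)}{|\mathcal K|}-1=\Big(\frac1{1-\varepsilon}+o(1)\Big)\log K.$$

Choose $m$ with $m\equiv-k\pmod p$ whenever $p\in\mathcal P_k$. Since $d_p>0$ for all $p\mid M$, Lemma 1 and (3) give
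$$\log\delta(m+k,M)\le-\sum_{p\in\mathcal P_k}d_p+O(E(X)).$$
Therefore $\sum_{k\in\mathcal K}\delta(m+k,M)\le K^{1-1/(1-\varepsilon)+o(1)}\to0$, and Lemma 5 gives $G_F(N)\ge K$.

Now use (6), let $\varepsilon\to0$, and choose $Q$ with $\theta_F(Q)$ approaching $\theta_F$. In the cubic case also let $\beta\to1/2$. ∎

**Proof of Theorem 4.** Fix $0<\varepsilon<1/4$ and take $\mathcal R$ from Lemma 2. We may assume that $K$ is large. Let $J$ be the number of $k\in[1,K]$ with $m+k\in\mathcal R$, so that $J\ge(1-\varepsilon)\theta_FK-O(1)$.

A prime $p$ divides at most $K/p+1$ of the numbers $m+k$, and $\sum_pd_p^+/p$ converges. Lemmas 1 and 2 and (3) therefore give
$$\sum_{k\le K,\ m+k\in\mathcal R}\log\delta(m+k,q)\ge-\Sigma(X)-O(KE(X)).$$
By the inequality of arithmetic and geometric means,
$$\log A\ge\log J-\frac{\Sigma(X)}J-O(E(X)).\tag{7}$$

If $s=4$ and $\sum d_p^+<\infty$, then $\Sigma$ and $E$ are bounded. So (7) bounds $J$, and hence $K$.

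Otherwise $\Sigma(X)\to\infty$. If $K\ge(1+3\varepsilon)L(X)/\theta_F$ and $X$ is large, then $J\ge(1+\varepsilon)L(X)$. The right side of (7) is then at least $\big(\frac{\varepsilon}{1+\varepsilon}-o(1)\big)\log\Sigma(X)$, which tends to infinity. This contradiction and (6) prove the theorem. ∎

## 5. The quartic families

We now prove parts (a)–(c) of Theorem 3. Write $n_p=p^2+p+1+t_pp$, so that $d_p=-t_p/p$.

**(a)** Ghidelli [Gh, §8.1] gives a constant $b>0$ and a set of primes of positive density on which $\delta(0,p)\le1-b(p^{-1}-p^{-2})$. By (2), $d_p\ge b/p$ on this set. Hence $\mu_F>0$.

**(b)** For the sum of four fourth powers, [Gh, §§4.2, 6.1] gives
$$t_p=\begin{cases}1,&p\equiv3\pmod4,\\ 19+2\operatorname{Re}H_p,&p\equiv1\pmod8,\\ -5+2\operatorname{Re}H_p,&p\equiv5\pmod8,\end{cases}$$
where $|H_p|=1$. By [Gh, §7.2], the numbers $\operatorname{Re}H_p$ have mean zero over the primes $p\equiv5\pmod 8$. Thus $\mu_F=\bar\mu_F=5/4$.

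Let $p\ne2,5$. There are at least $(p+3)/4$ fourth powers modulo $p$, so by Cauchy–Davenport every residue is a sum of four of them. Zero has a nontrivial representation, because $n_3=16$ and $n_p\ge p^2-6p+1>0$ for $p\ge7$. Hensel's lemma gives $\theta_p=1$.

The fourth powers of $2$-adic units form the set $1+16\mathbb Z_2$. So primitive vectors in $\mathbb Z_2^4$ represent exactly $\{1,2,3,4\}+16\mathbb Z_2$. Similarly, primitive vectors in $\mathbb Z_5^4$ represent exactly the units. Scaling the vectors by powers of $2$ and $5$, we obtain
$$\theta_F=\frac{1/4}{1-2^{-4}}\cdot\frac{4/5}{1-5^{-4}}=\frac{25}{117}.$$

**(c)** The double plane $Y_a:y^2=-aH$ is a del Pezzo surface of degree $2$. Let $\tau_a$ be the character of the seven-dimensional representation $V(Y_a)$. By (1), for large $p$,
$$p\,\tau_a(\mathrm{Frob}_p)=\sum_{x\in\mathbb P^2(\mathbb F_p)}\Big(\frac{-aH(x)}p\Big).$$
Hence $\tau_a=\chi_a\tau_1$, where $\chi_a$ is the character attached to $\mathbb Q(\sqrt a)$. It follows that $\tau_a$ contains the trivial character for at most seven square classes of $a$. Take $a$ outside these classes and write $\tau=\tau_a$.

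If $p\equiv3\pmod4$, the equations $x^4=c$ and $x^2=c$ have equally many solutions in $\mathbb F_p$. So for large $p\equiv3\pmod 4$ we have $n_p=|Y_a(\mathbb F_p)|$, that is, $t_p=\tau(\mathrm{Frob}_p)$.

Work in a finite Galois group through which $\tau$ and $\chi_{-1}$ factor. Let $\mathbb E$ denote the average over the coset $\chi_{-1}=-1$. For any character $\psi$,
$$\mathbb E\psi=\langle\psi,1\rangle-\langle\psi,\chi_{-1}\rangle\in\mathbb Z.$$
In particular $\mathbb E\tau\le0$. The coset contains complex conjugation, whose trace on a seven-dimensional space is odd. So the integer $\mathbb E\tau^2$ is at least $1$. Since $|\tau|\le7$,
$$\mathbb E\max(-\tau,0)\ge\tfrac12\mathbb E|\tau|\ge\tfrac1{14}\mathbb E\tau^2\ge\tfrac1{14}.$$
The coset is half of the group, so Chebotarev's theorem gives $\mu_F\ge1/28$. ∎

## 6. Cubic polynomials

For Theorem 2 we make each prime lower the density at all $K$ positions at once.

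**Lemma 6.** *Let $F$ be a positive ternary cubic polynomial. Let $\gamma_p\ge0$ be bounded numbers with $\sum_{p\le T}\gamma_p/p=\gamma\log_2T+O(1)$, where $\gamma>0$. Suppose there is $C\ge3$ such that, for every $K\ge1$ and every prime $p>C^K$ with $\gamma_p>0$, some $m_p$ satisfies*
$$\delta(m_p+k,p)\le1-\gamma_p/p+Cp^{-3/2}\qquad(1\le k\le K).$$
*Then $G_F(N)\gg(\log_2N)^{\gamma/(1+\gamma)}$.*

*Proof.* Put $T=\frac18\log N$ and $K=\lfloor\varepsilon(\log T)^{\gamma/(1+\gamma)}\rfloor$. For large $N$ we have $C^K<T$. Let $M$ be the product of the primes in $(C^K,T]$ with $\gamma_p>0$. Then $M\le4^T\le N^{1/4}$. Choose $m\equiv m_p\pmod p$ for all $p\mid M$. Then
$$\sum_{k\le K}\delta(m+k,M)\ll K\Big(\frac K{\log T}\Big)^\gamma\le\varepsilon^{1+\gamma},$$
with an implied constant independent of $\varepsilon$. Take $\varepsilon$ small and apply Lemma 5 with $Q=1$ and $\beta=1/4$. ∎

### 6.1. Transfer from the leading form

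**Lemma 7.** *Let $F$ be a ternary cubic polynomial with nonsingular leading form $f$. There is $C$ such that for all $K\ge1$, all primes $p>C^K$ and all $b\in\mathbb F_p^\times$, some $m\in\mathbb F_p$ satisfies*
$$\delta_F(m+k,p)=\delta_f(b,p)\qquad(1\le k\le K).$$

*Proof.* We may assume that $p>5$ and that $f$ is nonsingular modulo $p$. Write $F=f+F_2+F_1+F_0$ with $F_i$ homogeneous of degree $i$. For $1\le k\le K$, consider the family of projective cubic surfaces with parameter $v$,
$$Y_{k,v}:\quad f(x)+vwF_2(x)+v^2w^2F_1(x)+\big(v^3(F_0-k)-b\big)w^3=0.$$
At $v=0$, all $K$ families specialize to the same smooth surface $Y:f(x)=bw^3$. For $v\ne0$, setting $w=1/v$ identifies the affine part of $Y_{k,v}$ with the surface $F(x)=bv^{-3}+k$. The section $w=0$ is always the curve $f=0$. So it suffices to find $v\in\mathbb F_p^\times$ such that $|Y_{k,v}(\mathbb F_p)|=|Y(\mathbb F_p)|$ for all $k$; we then take $m=bv^{-3}$.

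The discriminant of a cubic surface has degree $32$ in its coefficients. The discriminant of $Y_{k,v}$ is therefore a polynomial in $v$ of degree at most $96$, and it is nonzero at $v=0$. Let $U\subset\mathbb A^1_{\mathbb F_p}$ be the open set over which all $K$ families are smooth. It contains $0$ and omits at most $96K$ geometric points.

Over $U$, the lines in each family form a finite étale cover of degree $27$, with locally constant incidence relation. The configuration of the lines has automorphism group $W(E_6)$, of order $51840=2^7\cdot3^4\cdot5$. Let $Z\to U$ be the finite étale cover whose geometric points above $v$ are the tuples $(\phi_1,\dots,\phi_K)$, where $\phi_k$ is an incidence-preserving bijection from the lines of $Y$ to the lines of $Y_{k,v}$. This cover is defined over $\mathbb F_p$. Over $\overline{\mathbb F}_p$ it is a torsor under $W(E_6)^K$, so it is tamely ramified because $p>5$.

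The tuple of identity maps is an $\mathbb F_p$-point of $Z$ above $0$. Let $Z_0$ be the connected component containing it. Since $Z_0$ is smooth, connected and has a rational point, it is geometrically connected. Its degree $D$ over $U$ is at most $51840^K$. By Riemann–Hurwitz, the genus $g$ of its smooth completion satisfies
$$2g-2\le-2D+(96K+1)D,$$
so $2g\le97KD$.

By Weil's bound, the completion has at least $p+1-97KD\sqrt p$ rational points. At most $(96K+2)D$ of them lie above $0$ or outside $U$. Hence, for a suitable $C$ and all $p>C^K$, there is a point of $Z_0(\mathbb F_p)$ above some $v\ne0$.

At this point every $\phi_k$ commutes with Frobenius. The lines generate the Picard group, and the intersection form is nondegenerate. So $\phi_k$ induces a Frobenius-equivariant isomorphism of Picard groups. Formula (1) now gives $|Y_{k,v}(\mathbb F_p)|=|Y(\mathbb F_p)|$. ∎

### 6.2. Proof of Theorem 2 for a nonsingular leading form

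Let $\zeta$ be a primitive cube root of unity. Consider the surface $Y:f(x)=w^3$ over $\mathbb Q$ and its automorphism $\sigma:w\mapsto\zeta w$. The quotient by $\sigma$ is $\mathbb P^2$, so $1+\sigma+\sigma^2$ maps every divisor class to a multiple of the hyperplane class. It therefore vanishes on the six-dimensional space $V(Y)$. Thus $V(Y)=V'\oplus\overline{V'}$, where the $\zeta$-eigenspace $V'$ of $\sigma$ has dimension $3$.

The absolute Galois group of $\mathbb Q(\zeta)$ commutes with $\sigma$, so it acts on $V'$. Let $z$ be the character of this action. Galois elements that move $\zeta$ interchange $V'$ and $\overline{V'}$. Hence $|z|$, extended by zero, is a class function on a finite Galois group over $\mathbb Q$. For large $p$, let $\gamma_p$ be its value at $\mathrm{Frob}_p$, and put $\gamma_p=0$ for the remaining primes.

Since $|z|\le3$ and $\langle z,z\rangle\ge1$, the mean $\gamma$ of this class function satisfies
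$$\gamma\ge\tfrac12\cdot\tfrac13\langle z,z\rangle\ge\tfrac16.$$

Let $p\equiv1\pmod3$ be large, and put $z_p=z(\mathrm{Frob}_p)$. The surfaces $f=bw^3$ with $b\in\mathbb F_p^\times$ are the cubic twists of $Y$. Frobenius acts on them as $\sigma^j\mathrm{Frob}_p$, and every $j\in\{0,1,2\}$ occurs. Apply (1) and subtract the $p+1+O(\sqrt p)$ points with $w=0$. This gives
$$\delta_f(b,p)=1+\frac{2\operatorname{Re}(\zeta^jz_p)}p+O(p^{-3/2}).$$
For some $j$ we have $2\operatorname{Re}(\zeta^jz_p)\le-|z_p|=-\gamma_p$. By Lemma 7, the hypothesis of Lemma 6 holds. We obtain the exponent $\gamma/(1+\gamma)\ge1/7$.

If $f=a(x_1^3+x_2^3+x_3^3)$, all $27$ lines of $f=aw^3$ are defined over $\mathbb F_p$ when $p\equiv1\pmod3$. Then $2\operatorname{Re}(\zeta^jz_p)=6$ for some $j$, so $|z_p|=3$. Hence $\gamma=3/2$, and the exponent is $3/5$.

### 6.3. Proof of Theorem 2 for a singular form

There are three cases.

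*The form is reducible over $\mathbb Q$.* Then $F$ has a linear factor $\ell$ in $\mathbb Z[x]$. Positivity gives $|\ell(x)|\asymp F(x)^{1/3}$ on the octant. So every value in $[N/2,N]$ has a divisor of size $\asymp N^{1/3}$. For $3\le y\le\sqrt N$, only $O(N(\log y)^{-0.08})$ integers up to $N$ have a divisor in $(y,2y]$ [Fo]. Hence $G_F(N)\gg(\log N)^{0.08}$.

*The form is irreducible over $\mathbb Q$ but not over $\overline{\mathbb Q}$.* Then $F$ is a rational multiple of the norm of a linear form over a cubic field. For every large prime $p$ inert in that field, each nonzero value has $p$-adic valuation divisible by $3$. These primes have positive density. Take the first $K$ of them and solve $n+k\equiv p_k\pmod{p_k^2}$ for $1\le k\le K$. This produces a gap of length $K$ below $\exp(O(K\log K))$. Hence $G_F(N)\gg\log N/\log_2N$.

*The form is absolutely irreducible.* The curve $F=0$ then has a unique singular point, which is rational. After a change of variables in $\mathrm{GL}_3(\mathbb Z)$, which does not affect $\delta$, we have
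$$F=x_3B_2(x_1,x_2)+B_3(x_1,x_2),$$
with coprime nonzero binary forms $B_2,B_3$ of degrees $2$ and $3$. Let $p$ be a large prime that splits completely in the field generated by $\zeta$ and the zeros of $B_2$. This field has degree at most $4$.

Let $v_1,\dots,v_r\in\mathbb F_p^2$ represent the distinct projective zeros of $B_2$, so $r\in\{1,2\}$. Let $\chi$ be a character of order $3$ modulo $p$. For $n\ne0$, counting separately according to whether $B_2$ vanishes gives
$$p^2\delta(n,p)=p^2+r-1+2p\operatorname{Re}\Big(\overline{\chi}(n)\sum_{i=1}^r\chi(B_3(v_i))\Big).$$
A sum of one or two cube roots of unity has modulus at least $1$. So there is a cube root of unity $\xi$ such that $\chi(n)=\xi$ implies $\delta(n,p)\le1-p^{-1}+p^{-2}$.

By Weil's bound for character sums, the number of $m\in\mathbb F_p$ with $\chi(m+k)=\xi$ for all $1\le k\le K$ is $p/3^K+O(K\sqrt p)$. This is positive for $p>C^K$ if $C$ is large. Lemma 6 applies with $\gamma_p=1$ on these primes and $\gamma\ge1/4$. It gives $G_F(N)\gg(\log_2N)^{1/5}$.

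Each of the three bounds implies the one claimed in Theorem 2. ∎

## References

[BGHT] T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor, *A family of Calabi–Yau varieties and potential automorphy II*, Publ. RIMS 47 (2011), 29–98.

[BdR] B. Beyer de Ryke, *A density deficit for sums of three cube-full numbers*, arXiv:2609.35772.

[Bo] E. Bombieri, *On exponential sums in finite fields II*, Invent. Math. 47 (1978), 29–39.

[De] P. Deligne, *La conjecture de Weil I, II*, Publ. Math. IHÉS 43 (1974), 273–307, and 52 (1980), 137–252.

[DE] R. Dietmann and C. Elsholtz, *Longer gaps between values of binary quadratic forms*, arXiv:1810.03203.

[Fo] K. Ford, *The distribution of integers with a divisor in a given interval*, Ann. of Math. 168 (2008), 367–433.

[Gh] L. Ghidelli, *Arbitrarily long gaps between the values of positive-definite cubic and biquadratic diagonal forms*, arXiv:1910.05070.

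[Ho] C. Hooley, *On exponential sums and certain of their applications*, in Journées Arithmétiques 1980, London Math. Soc. Lecture Note Ser. 56 (1982), 92–122.

[Ma] Yu. I. Manin, *Cubic Forms*, 2nd ed., North-Holland, 1986.

[Ri] I. Richards, *On the gaps between numbers which are sums of two squares*, Adv. Math. 46 (1982), 1–2.

[Se] J.-P. Serre, *Lectures on $N_X(p)$*, CRC Press, 2012.
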